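# Exact dependence on the anomalous magnetic moment of $W^\mp$ production by an ultrahigh-energy (anti)neutrino on a nucleon

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate how the cross section of $\nu_l+\mathcal N\to l^-+W^++\mathcal X$ depends on the vector boson self couplings $\kappa_\gamma$, $\kappa_Z$ and $g_1^Z$, keeping all lowest-order diagrams. At the quark level the deviation from the standard model, differential in the two boson virtualities, reduces to elementary functions at any energy and for arbitrary form factors. For constant couplings we prove that it grows linearly with $s$, up to $O(\ln^3 s)$. We give the coefficient, which is positive for every non-standard choice. Explicit finite-energy bounds show that the $(\kappa-1)^2$ term of an earlier numerical study is too small by more than two orders of magnitude at $10^{21}$ eV. In the model used there, $Z$ exchange raises the leading term by a further factor of about 17. With LHC limits on the couplings, however, this term stays below a tenth of the charged-current cross section up to $10^{21}$ eV.

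## I. Introduction

The production of a real $W$ by a neutrino involves the three-boson vertex already in lowest order, and so tests the non-Abelian structure of the electroweak theory. García-Hidalgo and Rosado [1] studied it in deep inelastic scattering, in the one-parameter model of Kuroda *et al.* (KMSS model) [2]. They integrated the photon-exchange diagrams numerically. At $E_\nu=10^{21}$ eV they found 1.84 times the standard cross section for $\kappa=1.36$ and 0.59 times for $\kappa=0.76$, and they judged the effect undetectable.

Photon exchange with arbitrary $\kappa$ goes back to Lee, Markstein and Yang and to Brown and Smith [3]. For the standard model, the calculations of Seckel and Alikhanov [4] were superseded by the numerical work of Zhou and Beacom [5], which includes weak boson exchange and reaches $10^8$ GeV. Gauld *et al.* [6] have recently combined this channel with electroweak corrections. Anomalous couplings in the related $ep$ and $pp$ reactions have been treated by numerical integration [7]. The closest analytic results are the effective $W$ approximation [8] and the exact luminosities and structure-function formulas for boson fusion [9], which keep only the fusion diagrams. We know of no analytic result for the complete dependence on the self couplings.

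In this work we derive that dependence, including all interference terms. We then obtain its high-energy limit with a controlled remainder, and bounds at finite energy. These replace the high-energy results of [1] and reverse the asymptotic sign of the effect for $\kappa<1$.

Section II gives the differential cross section, and section III specifies the couplings. Section IV contains the growth law, the bounds and the comparison with [1]. We conclude in section V. The phase-space integration and the spinor algebra are in the Appendix.

## II. The complete differential cross section for non-standard $W^+$ production

We work at tree level with massless fermions and an on-shell $W$ of mass $M=M_Zc_W$. The parton process is

$$\nu_l(p)+q(r)\to l^-(p')+q(r')+W^+(k).\tag{1}$$

Antineutrino scattering follows by CP. With $q_1=p-p'$ and $q_2=r-r'$, define

$$\begin{gathered}
A=-q_1^2,\quad B=-q_2^2,\quad X=2r\cdot q_1,\quad Y=2p\cdot q_2,\quad s=2p\cdot r,\\
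D=A+M^2,\quad G=B+M^2,\quad \Sigma=A+B+M^2,\\
s'=2p'\cdot r'=s-X-Y+\Sigma,\quad u=s-X,\quad u'=s-Y,\\
C=ss'-uu'+AB=s\Sigma+AB-XY.
\end{gathered}\tag{2}$$

Let $P_X=X^2-\Sigma X+AB$, and likewise $P_Y$. Call the roots of this polynomial $s_+>s_-$, and put

$$z=s_+/s,\quad w=s_-/s,\quad v=1-z,\quad L=-\ln z,\quad \varphi=(1+z)L-2v .\tag{3}$$

The physical region is $s_+<s$. The Appendix shows that

$$\int d\Phi_3\,F=\int\frac{dA\,dB}{128\pi^3s}\,\langle F\rangle,\qquad
\langle F\rangle=\int_{s_+}^{s}\frac{dX}{X}\int_0^\pi\frac{d\chi}{\pi}\,F,\tag{4}$$

where $XC=2ABs+2\sqrt{ABsuP_X}\cos\chi$. The average is symmetric under $X\leftrightarrow Y$.

We use three substitutions.

1) A bar means $r\leftrightarrow-r'$. Thus $s\leftrightarrow-u'$, $s'\leftrightarrow-u$, $X\to\Sigma-X$ and $C\to2AB-C$.

2) A tilde means $p\leftrightarrow-p'$ together with $r\leftrightarrow-r'$. Thus $s\leftrightarrow s'$, $u\leftrightarrow u'$, $X\to\Sigma-X$ and $Y\to\Sigma-Y$, with $C$ fixed.

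3) A hat exchanges the lepton and quark lines. Thus $A\leftrightarrow B$ and $X\leftrightarrow Y$.

Formulas are written for a left-handed quark. They also hold for the antiparticle of a right-handed quark. In the other two cases all kinematic functions are barred.

Let $J$ and $K$ be the lepton and quark currents, and

$$\begin{aligned}
V_1&=(J\cdot K)\,q_1-(K\cdot k)\,J,\\
V_2&=(J\cdot K)\,q_2-(J\cdot k)\,K,\\
V_3&=(J\cdot k)\,K-(K\cdot k)\,J .
\end{aligned}\tag{5}$$

In the usual normalization [10], the photon vertex is $e(V_1+V_3-\kappa_\gamma V_2)$ and the $Z$ vertex is $gc_W[g_1^Z(V_1+V_3)-\kappa_ZV_2]$. This is the general vertex of [1], whose $\kappa_Z$ is our $\kappa_Z/g_1^Z$. The deviations $\Delta\kappa_\gamma$, $\Delta\kappa_Z$, $\Delta g_1^Z$ from 1 may be any real functions of $A$ and $B$.

Up to a phase, the amplitude is $(g/\sqrt2)\,\epsilon^*\cdot(S+V/D)$, with

$$\begin{aligned}
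V&=a(V_1+V_3)-bV_2,\\
S&=\frac tD(V_1-V_2+V_3)+t_\nu E-t_l\tilde E+\frac{g^2}{2D}\big(\delta_d\hat E-\delta_u\tilde{\hat E}\big).
\end{aligned}\tag{6}$$

Here $S$ is the standard model amplitude, and $E^\mu=\bar u(p')\gamma^\mu(\not p+\not q_2)\not K u(p)/(Y-B)$. The four $E$ terms describe $W$ emission from the fermion lines. We set $\delta_u=1$ for $T_3=\frac12$ and $\delta_d=1$ for $T_3=-\frac12$, and zero otherwise.

For a chiral quark field of charge $Q$, let $\zeta=T_3-Qs_W^2$ and $Z=g^2\zeta/(B+M_Z^2)$. The coefficients are

$$\begin{gathered}
a=Z\,\Delta g_1^Z,\qquad b=\frac{e^2Q}{B}\Delta\kappa_\gamma+Z\,\Delta\kappa_Z,\\
t=\frac{e^2Q}{B}+Z,\qquad t_\nu=\frac{Z}{2c_W^2},\qquad t_l=t_\nu-t,\qquad t_0=\frac{e^2Q}{B}-\frac{s_W^2}{c_W^2}Z .
\end{gathered}\tag{7}$$

Each of the four $E$ vectors gives $J\cdot K$ when contracted with $k$. Also $k\cdot(V_1-V_2+V_3)=(B-A)\,J\cdot K$. Hence

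$$k\cdot S=\frac{tG-g^2T_3}{D}\,J\cdot K=\frac{M^2t_0}{D}\,J\cdot K .\tag{8}$$

This is the Ward identity, and it checks the relative signs in (6).

Write $\sigma=\sigma_{SM}+\sigma_1+\sigma_2$, with $\sigma_1$ linear and $\sigma_2$ quadratic in the deviations. We sum over $W$ polarizations and average over the two quark chiralities $h$. The result is

$$\frac{d^2\sigma_1}{dA\,dB}=\frac{2N_0}{s^2D^2}\sum_h\langle\mathcal L\rangle,\qquad
\frac{d^2\sigma_2}{dA\,dB}=\frac{N_0}{s^2D^2}\sum_h\langle\mathcal Q\rangle,\qquad
N_0=\frac{g^2}{1024\pi^3}.\tag{9}$$

With $\mathbf c=(a,-b,a)$, $\mathbf c_0=(1,-1,1)$ and $m=bB-aA$,

$$\mathcal Q=\mathbf c^T\Gamma\mathbf c+\frac{(a-b)^2h_2+2(a-b)m\,h_1+4m^2h_0}{M^2},\tag{10}$$

$$\mathcal L=t\,\mathbf c_0^T\Gamma\mathbf c+t_0[(a-b)h_1+4mh_0]-D(t_\nu\mathcal E-t_l\tilde{\mathcal E})-\frac{g^2}{2}(\delta_d\mathcal E_q-\delta_u\tilde{\mathcal E}_q).\tag{11}$$

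The kinematic functions are

$$h_0=ss',\qquad h_1=(s+s')C,\qquad h_2=C^2+AB(s-s')^2,\qquad R=2\Sigma h_0-h_1,$$

and the symmetric matrix $\Gamma_{ij}=-\mathrm{Re}\,V_i\cdot V_j^*$ has entries

$$\begin{aligned}
\Gamma_{11}&=4Ah_0+2AP_X,&\Gamma_{12}&=2R-\bar R-2\Sigma h_0,\\
\Gamma_{22}&=4Bh_0+2BP_Y,&\Gamma_{13}&=2AP_X-R+\bar R,\\
\Gamma_{33}&=2AP_X+2BP_Y+2\bar R,\qquad&\Gamma_{23}&=R-\bar R-2BP_Y .
\end{aligned}\tag{12}$$

Finally, $\mathcal E=a(\varepsilon_1+\varepsilon_3)-b\varepsilon_2$ and $\mathcal E_q=a(\hat\varepsilon_2-\hat\varepsilon_3)-b\hat\varepsilon_1$, where $\varepsilon_i=\mathrm{Re}\,E\cdot V_i^*$:

$$\begin{gathered}
\varepsilon_1=\frac{2(u+A)C+4sA(X-D)}{Y-B},\qquad
\varepsilon_2=2C-\frac{4sB(u+A)}{Y-B},\\
\varepsilon_3=\varepsilon_1-\varepsilon_2+4ss'-\frac{4sC}{Y-B}.
\end{gathered}\tag{13}$$

The polynomial terms, which include all of $\mathcal Q$, require only the following averages:

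$$\begin{aligned}
\langle h_0\rangle&=s^2(\varphi+wL),\qquad\langle\bar h_0\rangle=s^2(1+w)\varphi,\\
\langle h_1\rangle&=2s^3w[(2+z+w)v-2zL],\\
\langle\bar h_1\rangle&=4s^3w[(1+z)v-2zL],\\
\langle h_2\rangle&=s^4zw\{[2+4(z+w)+2zw+(z+w)^2]L-(3+3z+7w-w/z)v\},\\
\langle\bar h_2\rangle&=s^4zw\{2(1+zw)L-(3-z+3w-w/z)v\},\\
\langle P_X\rangle&=\langle P_Y\rangle=s^2[v^2/2-w(v-zL)].
\end{aligned}\tag{14}$$

Each remaining term has one denominator, which depends only on $X$ or only on $Y$. By (4) and its mirror image, its average is a single integral of a rational function with simple real poles, apart from a multiple pole at the origin. It therefore contains only logarithms and rational functions.

As a check, take $a=0$ and $B\to0$. Then (11) becomes

$$\mathcal L\to\frac{4tbBs^2}{Y}\left[(Y-M^2)+(1-Y/s)^2(Y-A)\right].$$

The term linear in $1-Y/s$ has cancelled between different diagrams. What remains has the form of the fluxes of the two real-photon helicities, as it must.

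## III. The KMSS model and the dimension-six couplings

In our normalization, the KMSS relations used in [1] read

$$\Delta\kappa_\gamma=\Delta\kappa_Z=\Delta\kappa,\qquad \Delta g_1^Z=\Delta\kappa/c_W^2,\qquad \Delta\kappa=\kappa-1 .\tag{15}$$

They are a special case of the relation $\Delta\kappa_Z=\Delta g_1^Z-(s_W^2/c_W^2)\Delta\kappa_\gamma$ imposed by dimension-six operators [11]. The high-energy behavior will depend on the combinations

$$\beta_h=e^2Q\,\Delta\kappa_\gamma+g^2\zeta\,\Delta\kappa_Z,\qquad \eta_h=g^2\zeta\,\Delta g_1^Z .\tag{16}$$

In the KMSS model, $\beta_h=g^2T_3\Delta\kappa$ and $\eta_h=g^2\zeta\Delta\kappa/c_W^2$. Photon exchange alone would give $\beta_h=e^2Q\Delta\kappa$ and $\eta_h=0$.

## IV. Dependence on $\kappa$ and on the energy of the $W^+$ production rates

As in [1], we impose $A,B\ge Q_c^2=4\ \mathrm{GeV}^2$. Put $y=s/M^2$, $\ell=\ln y$ and $\ell_c=\ln(s/Q_c^2)$.

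We first collect some inequalities. The identity $(s_+-A)(s_+-B)=M^2s_+$ gives $\max(D,G)\le s_+\le\Sigma\le2s_+$. In the physical region $0\le s',u,u'\le s$, while $C^2\le4ABss'$ and $\bar C^2\le4ABuu'$. Hence $h_0\le s^2$ and $h_2\le4ABs^2$. Using $zL\le v\le L$ and $2zL\le1-z^2$ in (14), we also find

$$s^2\varphi\le\langle h_0\rangle\le s^2(\varphi+wL),\qquad 0\le\langle h_1\rangle\le\frac{4s^2AB}{s_+},\qquad 2\langle P_{X,Y}\rangle\le s^2L .\tag{17}$$

All these bounds also hold for the barred functions.

The function $\varphi$ is decreasing, with $0\le\varphi\le L$ and $\int_0^1\varphi\,dz=\frac14$. We set it to zero for $z>1$. Since $B\le s_+\le B+D$,

$$\frac s4-sz_0\Big(1+\ln\frac1{z_0}\Big)\le\int_{B_0}^\infty\varphi\,dB\le\frac s4,\qquad z_0=\frac{B_0+D}{s}\le1 .\tag{18}$$

The upper bound needs no condition on $z_0$. The same bounds hold with $A\leftrightarrow B$.

**The growth law.** *For constant couplings and $s\to\infty$,*

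$$\sigma-\sigma_{SM}=\frac{g^2s}{1024\pi^3M^2}\sum_h\left[\frac{\beta_h^2}{M^2+Q_c^2}+\frac{\eta_h^2}{M_Z^2+Q_c^2}\right]+O(\ln^3s).\tag{19}$$

To prove this, note that the coefficients $a,b,t,t_0,t_\nu,t_l$ are $O(1/G)$, that $A,B\le s$, and that $\langle1\rangle=L\le\ell$.

1) The entries of $\Gamma$, as well as $h_1$ and $(A+B)h_0$, are $O(s^2\Sigma)$. The first two terms of (11) and the first term of (10) therefore contribute $O\big(\ell\int dA\,dB\,\Sigma/D^2G^2\big)=O(\ell^2)$.

2) Each $\varepsilon_i$, and each of its images, is $O(s^2)+O(s^2\Sigma/d)$. Here $d$ is one of $Y-B$, $Y-D$, $X-A$, $X-G$. We have $d\ge M^2Q_c^2/s$, because $s_+-D=M^2B/(s_+-B)$ and similarly for $s_+-G$. Since $\Sigma\le2\min(X,Y)$, the averages are $O(s^2\ell)$. These terms contribute $O\big(\ell\int dA\,dB\,[1/DG^2+1/D^2G]\big)=O(\ell^2)$. Thus $\sigma_1=O(\ell^2)$.

3) We have $m=O(\Sigma/G)$ and $\Sigma^2w\le4AB$. By (17), the $h_2$ term, the $h_1$ term and the part $\langle h_0\rangle-s^2\varphi$ of (10) are all $O(s^2\ell AB/G^2)$ after averaging. They contribute $O(\ell^3)$.

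4) What remains is $(4N_0/M^2)\sum_h\int dA\,dB\,\varphi\,m^2/D^2$. In it,
$$\frac{m^2}{D^2}=\frac{\beta_h^2}{D^2}+\frac{\eta_h^2}{(B+M_Z^2)^2}+O\Big(\frac1{DG}\Big).$$
The last term gives $O(\ell^3)$. In the first, (18) gives $\int\varphi\,dB=s/4+O(D\ell)$ for $A\le s$. The error integrates to $O(\ell^2)$, and extending the $A$ integral to infinity costs $O(1)$. The second term is treated in the same way with $A\leftrightarrow B$. This proves (19).

The coefficient in (19) vanishes only in the standard model. Indeed, $\eta_R=0$ forces $\Delta g_1^Z=0$. Next, $\beta_L-\beta_R=g^2T_3^L\Delta\kappa_Z=0$ forces $\Delta\kappa_Z=0$, and then $\beta_R=0$ forces $\Delta\kappa_\gamma=0$. The cross section is therefore eventually enhanced for either sign of $\kappa-1$.

The $\beta$ term comes from $A\sim M^2$ and $B\sim s$, where the photon is far off shell. It agrees with the effective $W$ estimate [8]. That estimate folds the longitudinal distribution $g^2(1-x)/8\pi^2x$ with $\sigma(W_Lq\to W_Lq)=xs\sum_h\beta_h^2/64\pi M^4$.

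**An upper bound at all energies.** *Allow any form factors with $|Bb|\le\beta_h^*$ and $|(B+M_Z^2)a|\le\eta_h^*$. Then for all $s>M^2$,*

$$\sigma_2\le\frac{N_0}{M^2}\sum_h\Big\{\beta_h^*\sqrt{y+4\ell^2\ell_c}+\eta_h^*\Big[\sqrt{c_W^2y+4\ell^3}+\sqrt5\,\ell\Big]\Big\}^2 .\tag{20}$$

Let $\|U\|^2=\sum_{\rm pol}|\epsilon^*\cdot U|^2$. Then $\|V_2\|^2=\Gamma_{22}+(h_2-2Bh_1+4B^2h_0)/M^2$, and $\|V_1\|^2$ is its hatted image. Also $\|V_3\|^2=\Gamma_{33}$. From (17) and $Bw\le A$,

$$\langle\|V_2\|^2\rangle\le\frac{s^2B(4B\varphi+8DL)}{M^2},\qquad
\langle\|V_1\|^2\rangle\le\frac{s^2A(4A\varphi+8GL)}{M^2},\qquad
\langle\|V_3\|^2\rangle\le5s^2\Sigma L .$$

Divide the first by $s^2D^2B^2$ and the other two by $s^2D^2(B+M_Z^2)^2$. Integrate with (18) and $L\le\min[\ln(s/D),\ln(s/G)]$. The three integrals are at most $(y+4\ell^2\ell_c)/M^2$, $(c_W^2y+4\ell^3)/M^2$ and $5\ell^2/M^2$. Minkowski's inequality then gives (20).

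**A two-sided bound for photon exchange.** *In the approximation of* [1], *with constant $\kappa$ and $s\ge10^5M^2$,*

$$0.92\le\frac{\sigma_2}{2N_0e^4Q^2\Delta\kappa^2\,s/M^4}\le1.11 .\tag{21}$$

The upper limit follows from (20). For the lower one, take $a=0$ and $b=\beta/B$. Dropping the non-negative terms $\Gamma_{22}$ and $h_2$, and using (17), gives

$$\langle\mathcal Q\rangle\ge\frac{4\beta^2s^2}{M^2}\Big(\varphi-\frac{2A}{B}\Big).$$

Since $\mathcal Q\ge0$, we may keep only $A\le99M^2$ and $B\ge100M^2$. There $z_0\le0.002$, so (18) gives $\int\varphi\,dB\ge0.2355\,s$. Also $\int dA/D^2\ge0.989/M^2$. The negative term integrates to at most $2\ln100\,\ln(y/100)\le7\times10^{-4}y$. Finally, $4(0.2355\times0.989-0.0007)>0.92$.

**The nucleon.** Fold (19) with non-negative parton distributions $f_q(\xi)$ at a fixed scale, setting $s=2m_{\mathcal N}E_\nu\xi$. The ratio $(\sigma-\sigma_{SM})/s$ is bounded and converges, and $\sum_q\int\xi f_q\,d\xi\le1$. By dominated convergence, the nucleon obeys the same linear law, with each quark and antiquark weighted by its momentum fraction. No assumption on small $\xi$ is needed.

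We take $M=80.4$ GeV, $s_W^2=0.223$ and $g^2=4\sqrt2G_FM^2=0.4265$, and define

$$\sigma_*=N_0g^4\,\frac{2m_{\mathcal N}E_\nu}{M^4}=4.27\times10^{-29}\ \mathrm{cm}^2\times\frac{E_\nu}{10^{21}\ \mathrm{eV}} .$$

Let $x_u$ and $x_d$ be the total momentum fractions of up-type and down-type quarks and antiquarks. The leading term is

$$\sigma_{\mathcal N}-\sigma_{\mathcal N}^{SM}\simeq\sigma_*\Delta\kappa^2\times
\begin{cases}0.437\,x_u+0.490\,x_d&\text{(KMSS, all diagrams)},\\ 0.0442\,x_u+0.0111\,x_d&\text{(photon exchange)}.\end{cases}\tag{22}$$

We can now test [1] at finite energy. The cross section is exactly quadratic in $\kappa$, so its second difference measures $\sigma_2$ and is independent of $\sigma_{SM}$ and $\sigma_1$. At $10^{21}$ eV, Table 3 of [1] lists $2.03$, $2.82$ and $3.73\times10^{-33}\ \mathrm{cm}^2$ for $\kappa=1$, $1.18$ and $1.36$. Allowing for rounding, this means $\sigma_2/\Delta\kappa^2\le2.2\times10^{-33}\ \mathrm{cm}^2$. On the other hand, (21) gives

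$$\frac{\sigma_2}{\Delta\kappa^2}\ge3.9\times10^{-30}\ \mathrm{cm}^2\times I,\qquad I=\int_{4\times10^{-4}}^{0.9}d\xi\,\sum_qQ_q^2\,\xi f_q(\xi).\tag{23}$$

The region used for this bound passes the hadronic mass cut of [1]. If the scale varies from event to event, $f_q$ in (23) is to be read as its minimum over the scales used. Agreement with [1] would require $I<6\times10^{-4}$. But $I$ is essentially $\int F_2\,d\xi$, which for the proton is between 0.1 and 0.2. Using $\alpha=1/137$ would lower (23) by only 10%. The tabulated $\kappa$ dependence therefore cannot be correct. We have not located the cause.

| $E_\nu$ in eV | From Table 3 of [1] | Eq. (22), photon | Eq. (22), KMSS | $\sigma_{CC}$ |
|---|---|---|---|---|
| $10^{19}$ | $4.9\times10^{-34}$ | $5.9\times10^{-33}$ | $9.9\times10^{-32}$ | $2.4\times10^{-32}$ |
| $10^{20}$ | $1.2\times10^{-33}$ | $5.9\times10^{-32}$ | $9.9\times10^{-31}$ | $5.4\times10^{-32}$ |
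| $10^{21}$ | $1.9\times10^{-33}$ | $5.9\times10^{-31}$ | $9.9\times10^{-30}$ | $1.3\times10^{-31}$ |

*Table 1. The coefficient of $\Delta\kappa^2$ in cm². The two middle columns are leading terms only, evaluated with the representative values $x_u=x_d=0.25$. The last column is the charged-current cross section $5.53\times10^{-36}(E_\nu/\mathrm{GeV})^{0.363}$ cm² of* [12].

At $10^{21}$ eV the leading KMSS term is about $1.3\times10^{-30}\ \mathrm{cm}^2$ for $\kappa=1.36$ and $6\times10^{-31}\ \mathrm{cm}^2$ for $\kappa=0.76$. Both exceed $\sigma_{CC}$.

**Form factors and present limits.** These large numbers describe the constant-coupling model of [1], which violates unitarity at such energies. The lowest partial wave of $W_Lq\to W_Lq$ is $\beta_hs_{Wq}/32\pi M^2$. For $\kappa=1.36$ it reaches $\frac12$ at $\sqrt{s_{Wq}}\simeq2$ TeV.

Equation (9) also covers damped couplings. At fixed $A,B$ and large $s$, the averages of $h_0$, $\bar h_0$, $\varepsilon_3/4$ and the images of $\varepsilon_3/4$ are $s^2L+O(s^2)$. Those of $h_2$ and $\bar h_2$ are $2ABs^2L+O(s^2)$. Those of $h_1$, $P_{X,Y}$, $\varepsilon_{1,2}$ and their images are $O(s^2)$. Using $g^2T_3=tG-M^2t_0$ from (8), we obtain

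$$\begin{aligned}
\frac{d^2(\sigma-\sigma_{SM})}{dA\,dB}=\frac{4N_0L}{D^2}\sum_h\Big\{&2bB(t+t_0)+2a(t-t_0)(A-M^2)+(a+b)^2B\\
&+\frac{(bB-aD)^2+\frac12(a-b)^2AB}{M^2}\Big\}+O(1).
\end{aligned}\tag{24}$$

If the deviations vanish above some virtuality, the quark-level excess therefore grows at most like $\ln s$, with the coefficient given by (24).

Finally, take constant couplings obeying the dimension-six relation of section III, and $x_u=x_d=0.25$. The leading term is then

$$\frac{\sigma_*}{4}\left[0.590\,(\Delta g_1^Z)^2-0.078\,\Delta g_1^Z\Delta\kappa_\gamma+0.050\,(\Delta\kappa_\gamma)^2\right].\tag{25}$$

The LHC fit of [13] gives $|\Delta g_1^Z|\le0.02$ and $|\Delta\kappa_\gamma|\le0.10$ at 95% C.L., and newer data [14] are more restrictive. Within these limits, (25) is below $10^{-32}\ \mathrm{cm}^2\times(E_\nu/10^{21}\ \mathrm{eV})$. This is about 0.4% of $\sigma_{CC}$ at $10^{19}$ eV and 8% at $10^{21}$ eV.

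## V. Conclusions

We have obtained the complete lowest-order dependence of neutrino-induced $W$ production on $\kappa_\gamma$, $\kappa_Z$ and $g_1^Z$, at any energy and for arbitrary form factors. For constant couplings the excess over the standard model grows linearly with $E_\nu$. Its coefficient is positive definite and is fixed by the quark momentum fractions. The moderate, sign-dependent changes reported in [1] at the highest energies do not survive, and the $Z$ exchange omitted there supplies most of the effect. Within present collider limits, however, the growing term remains a small part of the neutrino cross section.

We have not included QCD corrections, the top mass, or the couplings $\lambda_{\gamma,Z}$. Nor have we integrated (9) over a set of parton distributions. Apart from the bound (23), our nucleon numbers are leading terms and not predictions of event rates.

## Appendix

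**Phase space.** Integration at fixed momentum transfers is familiar from multiperipheral kinematics [15]. Decompose

$$q_1=\frac{Xp-Ar}{s}+q_{1T},\qquad q_2=\frac{Yr-Bp}{s}+q_{2T}.$$

The mass shells of $p'$ and $r'$ give $|q_{1T}|^2=Au/s$ and $|q_{2T}|^2=Bu'/s$. With $\phi$ the relative azimuth,

$$d\Phi_3=\frac{dA\,dB\,dX\,dY\,d\phi}{256\pi^4s^2}\;\delta\!\left(\frac{\bar C-2\sqrt{ABuu'}\cos\phi}{s}\right).$$

The $\phi$ integral gives $2s/\sqrt\Delta$, where

$$\Delta=4ABuu'-\bar C^2=4ABss'-C^2=\frac{4ABsuP_X}{X^2}-\Big(C-\frac{2ABs}{X}\Big)^2 .$$

At fixed $X$ we have $|dY|=|dC|/X$ and $|dC|/\sqrt\Delta=d\chi$. The condition $\Delta\ge0$ requires $P_X\ge0$. Positive $W$ energy requires $X>B$, and $s_-<B<s_+$, so $X\ge s_+$. This proves (4).

At fixed $X$, the variable $C$ has mean $2ABs/X$ and variance $2ABsuP_X/X^2$. Hence

$$\begin{gathered}
\langle1\rangle=L,\qquad\langle X\rangle=sv,\qquad\langle X^2\rangle=\tfrac12s^2(1-z^2),\\
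\langle C\rangle=2s^2wv,\qquad\langle XC\rangle=2s^3zwL,\\
\langle C^2\rangle=s^4\{2zw(1+z+w)L+wv[w(1+z)-4z]\}.
\end{gathered}$$

Together with $XY=s\Sigma+AB-C$ and the symmetry $X\leftrightarrow Y$, these give (14).

**Contractions.** In the notation of [16], $J^\mu=\langle p'|\gamma^\mu|p]$ and $K^\mu=\langle r'|\gamma^\mu|r]$. Then

$$J\cdot J^*=-2A,\quad K\cdot K^*=-2B,\quad|J\cdot K|^2=4h_0,\quad|J\cdot k|^2=P_Y,\quad|K\cdot k|^2=P_X .$$

Let $\tau=\langle p'p\rangle[pr]\langle rr'\rangle[r'p']$, so that $|\tau|^2=ABss'$. The trace of four Dirac matrices gives

$$\begin{gathered}
\mathrm{Re}\,\tau=\tfrac12C,\qquad
\mathrm{Re}\,\langle p'r\rangle[rp]\langle pr'\rangle[r'p']=ss'-\tfrac12C,\\
\mathrm{Re}\,\langle p'p\rangle[pr']\langle r'r\rangle[rp']=AB-\tfrac12C .
\end{gathered}\tag{A1}$$

The numerator of $E$ is $n^\mu=2[rp]\langle p'|\gamma^\mu(\not p+\not r)|r'\rangle$. The Fierz identity yields

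$$\begin{aligned}
(n\cdot q_1)(J\cdot K)^*&=4s\tau,\\
(n\cdot K^*)(J\cdot k)^*&=4(u'+B)\,[rp]\langle p'r\rangle\langle p|\not q_2|p'],\\
(n\cdot J^*)(K\cdot k)^*&=4[rp]\langle p'p\rangle\,[p'|(\not p+\not r)|r'\rangle\,\langle r|\not q_1|r'] .
\end{aligned}$$

Expanding $q_1$ and $q_2$ and using (A1), their real parts are

$$\nu_0=2sC,\qquad\nu_1=2(u'+B)[2s(Y-\Sigma)+C],\qquad\nu_2=2(X-A)C-4sA(X-D).$$

Since $E\cdot q_2=J\cdot K-E\cdot q_1$,

$$\varepsilon_1=\frac{\nu_0-\nu_2}{Y-B},\qquad\varepsilon_2=4ss'-\frac{\nu_0+\nu_1}{Y-B},\qquad\varepsilon_3=\frac{\nu_1-\nu_2}{Y-B}.$$

These reduce to (13). The tilde leaves the $V_i$ unchanged, while the hat sends $(V_1,V_2,V_3)$ to $(V_2,V_1,-V_3)$. This gives the other $E$ terms of (11).

Next define $\Omega=q_1\cdot V_2=\frac12\Sigma\,J\cdot K-(J\cdot k)(K\cdot k)$. The identity $\gamma^\mu\not q_2\not K+\not K\not q_2\gamma^\mu=2(q_2^\mu\not K-K^\mu\not q_2)$ gives $n+\tilde n=2(q_1\cdot K)J+2V_2$. Also $(\tilde n\cdot q_1)(J\cdot K)^*=4s'\tau^*$. Therefore $\Omega\,(J\cdot K)^*=2(s\tau+s'\tau^*)$, and

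$$\mathrm{Re}\,\Omega\,(J\cdot K)^*=h_1,\qquad|\Omega|^2=h_2,\qquad\mathrm{Re}\,(J\cdot K)(J\cdot k)^*(K\cdot k)^*=R .$$

Replacing $K$ by $K^*$ turns $R$ into $\bar R$. Contracting the vectors (5) with one another now gives (12). Lastly,

$$k\cdot V_1=\Omega-A\,J\cdot K,\qquad k\cdot V_2=\Omega-B\,J\cdot K,\qquad k\cdot V_3=0,$$

so that $k\cdot V=(a-b)\Omega+m\,J\cdot K$. Inserting this and (8) into the polarization sum $-g_{\mu\nu}+k_\mu k_\nu/M^2$ gives (10) and (11).

## References

[1] R. M. García-Hidalgo and A. Rosado, hep-ph/0310243; see also hep-ph/0310107.

[2] M. Kuroda, J. Maalampi, K. H. Schwarzer and D. Schildknecht, Nucl. Phys. B284, 271 (1987); H. Neufeld, J. D. Stroughair and D. Schildknecht, Phys. Lett. B198, 563 (1987).

[3] T. D. Lee, P. Markstein and C. N. Yang, Phys. Rev. Lett. 7, 429 (1961); R. W. Brown and J. Smith, Phys. Rev. D3, 207 (1971).

[4] D. Seckel, Phys. Rev. Lett. 80, 900 (1998); I. Alikhanov, Phys. Lett. B756, 247 (2016).

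[5] B. Zhou and J. F. Beacom, arXiv:1910.08090 and arXiv:1910.10720.

[6] R. Gauld, L. Guerra, U. Haisch and A. Vorona, arXiv:2611.08221.

[7] U. Baur and D. Zeppenfeld, Nucl. Phys. B325, 253 (1989); M. N. Dubinin and H. S. Song, hep-ph/9708259; O. J. P. Éboli and M. C. Gonzalez-Garcia, hep-ph/0405269.

[8] G. L. Kane, W. W. Repko and W. B. Rolnick, Phys. Lett. B148, 367 (1984); S. Dawson, Nucl. Phys. B249, 42 (1985).

[9] I. Kuss and H. Spiesberger, hep-ph/9507204; P. Bolzoni, F. Maltoni, S. Moch and M. Zaro, arXiv:1109.3717.

[10] K. Hagiwara, R. D. Peccei, D. Zeppenfeld and K. Hikasa, Nucl. Phys. B282, 253 (1987).

[11] K. Hagiwara, S. Ishihara, R. Szalapski and D. Zeppenfeld, Phys. Rev. D48, 2182 (1993).

[12] R. Gandhi, C. Quigg, M. H. Reno and I. Sarcevic, Phys. Rev. D58, 093009 (1998).

[13] A. Falkowski, M. González-Alonso, A. Greljo, D. Marzocca and M. Son, arXiv:1609.06312, Table 4.

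[14] CMS Collaboration, arXiv:2608.18245.

[15] D. Amati, A. Stanghellini and S. Fubini, Nuovo Cimento 26, 896 (1962).

[16] L. Dixon, hep-ph/9601359.
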